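\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}

\title[Boltzmann flow under decaying shear]{Cooling and Non-equilibrium Steady States for the Hard-Sphere Boltzmann Flow under Decaying Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

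\begin{abstract}
We study homoenergetic solutions of the Boltzmann equation whose velocity gradient decays like $1/t$, for hard spheres and for hard potentials with isotropic scattering. There are three main results. The first splits a solution with a linear drift into a smooth part and an exponentially decaying rough part. The second shows that planar shear has a sharp transition at the value $|K|=1$ of the shear parameter. Below it, a cold gas cools like $(\log t)^{-2/\g}$. Above it, no solution cools and a non-equilibrium steady state exists. The third shows that under strong planar or cylindrical shear all sufficiently hot data converge to one profile. In the cylindrical case the temperature then grows like $t^{2/\g}$, although the gas expands.
\end{abstract}

\maketitle

\section{Introduction}

Homoenergetic flows describe a dilute gas that is deformed at the same rate at every point. Their long-time behavior is decided by a competition between deformation and collisions. For hard potentials, the known asymptotic theorems concern flows whose velocity gradient does not decay. This paper addresses the flows in which it does decay, so that heating by shear competes with cooling by expansion.

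Our starting point is the mechanism used by Alonso and \v{C}oli\'c \cite{AC} for polyatomic gases, and earlier by Mouhot and Villani \cite{MV} for monatomic ones. The gain operator is smoothing and the loss operator is damping, so Duhamel's formula splits a solution into a smooth part and a vanishing rough part. This mechanism survives a linear drift, and it controls the gas at high temperature. At low temperature we complement it with two Lyapunov functionals.

\subsection{Homoenergetic flows with decaying shear}
The function $g(t,v-L(t)x)$ solves the Boltzmann equation if $L(t)=A(I+tA)^{-1}$ and
\begin{equation}\label{HE}
\partial_tg-L(t)w\cdot\nabla_wg=Q(g,g).
\end{equation}
We use the collision kernel $|v-v_*|^\g/4\pi$ with $0<\g\le1$. Hard spheres correspond to $\g=1$.

The flows defined for all $t\ge0$ were classified in \cite[Theorem 3.1]{JNV1}. In three families $L(t)$ does not decay. In the others $L(t)=P/t+O(t^{-2})$, where $P$ is a projector of rank $n$. Shear is present for $n=1$ (\emph{planar shear}) and $n=2$ (\emph{cylindrical dilatation with shear}). In suitable orthonormal coordinates,
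\[
Pv=(0,Kv_3,v_3)\quad(n=1),\qquad Pv=(v_1+Kv_3,v_2,0)\quad(n=2),
\]
with $K\in\R$. We take $A=P$. For $n=1$ this is only a choice of time unit, since a rank-one matrix with positive trace is a multiple of a projector.

The density is then $\rho=\rho_0(1+t)^{-n}$. The mean velocity decouples and we set it to zero. Put
\[
s=\log(1+t),\qquad \ell=\rho_0^{-1/\g}(1+t)^{(n-1)/\g},
\]
and let $f(s)$ be the law of $w/\ell$ under $g(t)/\rho(t)$. Equation \eqref{HE} becomes autonomous:
\begin{equation}\label{BE}
\partial_sf=\nabla\cdot(Bvf)+Q(f,f),\qquad B=P+\tfrac{n-1}{\g}I.
\end{equation}

\subsection{Functional spaces}
Let $\la v\ra=(1+|v|^2)^{1/2}$. For a signed measure $h$ we write $\|h\|_k=\int\la v\ra^k\,d|h|$. The spaces $L^2_k$, $H^1_k$ and $W^{1,1}_k$ carry the weight $\la v\ra^k$. For a probability measure $f$, set
\[
m_k=\int|v|^kf,\qquad T=\tfrac13m_2,\qquad Z=\iint|v-v_*|^\g ff_*.
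\]
The physical temperature is $\ell^2T$, and $\int_0^sZ$ is the mean number of collisions per particle.

The class $\cP$ consists of the probability measures with zero mean and finite fourth moment, other than $\delta_0$. A \emph{solution} is the unique solution with datum in $\cP$ given by Proposition \ref{Cauchy}. We denote by $M$ the standard Maxwellian, and $a\asymp b$ means that $a/b$ stays between two positive constants.

\subsection{Overview of previous work}
The Cauchy problem for \eqref{HE} goes back to Cercignani \cite{Ce}. For Maxwell molecules, self-similar profiles under small deformations were constructed and analyzed in \cite{JNV1,BNV,DL1}.

For hard potentials, James, Nota and Vel\'azquez \cite{JNV2} conjectured Maxwellian asymptotics with growing temperature in the three non-decaying families. Kepka \cite{Ke} proved this for hot data near equilibrium; see also Duan and Liu \cite{DL2}. Among recent works, \cite{NV} gives formal asymptotics for soft potentials, and \cite{LPZ} concerns well-posedness and stability under dilatation and shear.

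For $\g>0$, a scaling argument suggests that the drift dominates in the decaying flows. Adiabatic cooling would give a collision frequency of order $t^{-n(1+\g/3)}$, which is much smaller than $1/t$ and is even integrable. The drift-dominated part of the classification is discussed by formal methods in \cite{JNV3}. To our knowledge, the long-time behavior under planar shear with $\g>0$ has not been established for any value of $K$. We show that the scaling argument is misleading.

\section{Presentation of the main results}

The first result concerns the equation
\begin{equation}\label{BL}
\partial_\tau F=\nabla\cdot(\Lambda(\tau)vF)+Q(F,F),
\end{equation}
where $\Lambda$ is a continuous matrix function. We call a solution \emph{normalized} if $T(F)\equiv1$. Equation \eqref{BE} takes this form when velocities are measured in thermal units.

\begin{theorem}[Main result I: Decomposition theorem]\label{T1}
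Let $F$ be a normalized solution of \eqref{BL} on $[0,\tau]$, with $\tau\ge1$ and $\|\Lambda\|\le\Lambda_*$. Then $F(\tau)=F_S+F_R$ with $F_S,F_R\ge0$ and
\[
\|F_S\|_{H^1}\le Ce^{C'\tau},\qquad \|F_R\|_k\le C_ke^{-c\tau}\quad\text{for all }k\ge0.
\]
The constants depend only on $\g$, $\Lambda_*$ and, where indicated, $k$. If $\Lambda_*$ is small enough, then $C'=0$.
\end{theorem}

The proof is in Section \ref{S4}. Independence of the datum is essential for us. It comes from iterating the gain operator, as was done for $\Lambda=0$ in \cite{Ab,MW,LM2}.

The second result locates the transition in planar shear.

\begin{theorem}[Main result II: Transition at $|K|=1$]\label{T2}
Let $n=1$.

\noindent 1. (No cooling.) Let $|K|>1$. There are $0<T_-\le T_+$, depending only on $K$ and $\g$, such that every solution of \eqref{BE} satisfies
\[
T_-\le T(s)\le T_+\quad\text{and}\quad Z(s)\asymp1\qquad\text{for all large }s.
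\]
There is a stationary solution in $\cP$. Every stationary solution has a density, and none is a Maxwellian.

\noindent 2. (Logarithmic cooling.) Let $|K|<1$. There is $T_c>0$ such that every solution with $T(s_0)\le T_c$ for some $s_0$ satisfies
\[
T(s)\asymp s^{-2/\g}\quad\text{and}\quad Z(s)\asymp s^{-1}\qquad\text{as }s\to\infty.
\]
There is $K_0(\g)>0$ such that, for $|K|\le K_0$, this holds for every solution.
\end{theorem}

In physical time, a particle undergoes of the order of $\log t$ collisions in the first case and $\log\log t$ in the second. The cooling law is the analogue, in the variable $s$, of Haff's law for granular gases \cite{MM}.

The threshold has a simple origin. In a cold gas, the flow has time to apply the projector $I-P$ between collisions. A collision makes the relative velocity isotropic, and the projection then multiplies its mean square by $(2+K^2)/3$. The difficulty is that fast particles collide before they are projected. The proof, in Section \ref{S6}, must therefore handle all speeds at once.

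The third result involves the viscosity $\mu>0$ of the gas, defined in \eqref{mu}.

\begin{theorem}[Main result III: Strong shear]\label{T3}
Let $n\in\{1,2\}$. There are $K_1,C_1,c>0$, depending only on $\g$, with the following property. For $|K|\ge K_1$, equation \eqref{BE} has a stationary solution $f_K\in\cP\cap W^{1,1}_5$ such that every solution with $T(0)^{\g/2}\ge C_1|K|$ satisfies
\[
\|f(s)-f_K\|_4=O(e^{-cs})\qquad\text{as }s\to\infty.
\]
Moreover, $T(f_K)^{\g/2}\sim\mu K^2/\tr B$ as $|K|\to\infty$.
\end{theorem}

The proof is in Section \ref{S7}. The datum need not be smooth or close to a Maxwellian. For $n=2$ the density decays like $t^{-2}$, yet the physical temperature grows like $t^{2/\g}$ and collisions never stop. This resembles the ignited state predicted for sheared suspensions by Tsao and Koch \cite{TK}.

Several questions remain open. We do not treat $|K|=1$ or hot data with $K_0<|K|<1$. We do not prove uniqueness of the steady state for moderate $|K|>1$, nor that cold data are attracted by $f_K$.

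\section{The collision operator and thermal variables}

\subsection{Collision operator}
Let $u=v-v_*$. The post-collisional velocities are $v',v_*'=\frac12(v+v_*\pm|u|\sigma)$, and $\E$ denotes the average over $\sigma\in\mathbb S^2$. Set
\[
\Delta\phi=\E[\phi(v')+\phi(v_*')]-\phi(v)-\phi(v_*).
\]
We use the symmetric bilinear operators
\[
\int\phi\,Q(g,h)=\frac12\iint|u|^\g\Delta\phi\;gh_*,\qquad \int\phi\,Q^+(g,h)=\iint|u|^\g\,\E\phi(v')\,gh_*.
\]
Thus $Q(f,f)=Q^+(f,f)-\nu[f]f$ with $\nu[f]=|\cdot|^\g*f$. For a quadratic form $q$,
\begin{equation}\label{quad}
\Delta q=\tfrac16(\tr q)|u|^2-\tfrac12q(u).
\end{equation}
The share of the pair's energy carried by $v'$ is uniformly distributed on an interval centered at $1/2$. By convexity this gives Povzner's inequality
\begin{equation}\label{Pov}
\E(|v'|^k+|v_*'|^k)\le\tfrac4{k+2}(|v|^2+|v_*|^2)^{k/2},\qquad k\ge2.
\end{equation}
The same inequality holds with $\la\cdot\ra$ in place of $|\cdot|$.

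If $v_*=0$, then $|v'|^2=x|v|^2$ with $x$ uniform on $[0,1]$. The cosine of the angle between $v'$ and $v$ is $\sqrt x$, and the azimuth is uniform.

\subsection{Thermal variables}
Let $f$ solve \eqref{BE}. Let $F(\tau)$ be the law of $v/\sqrt T$ under $f(s)$, where $d\tau=T^{\g/2}ds$. With the operator norm $\|B\|\ge1$, put
\[
\eps=\|B\|T^{-\g/2},\qquad \hat B=B/\|B\|,\qquad \alpha(h)=\tfrac13\int(\hat Bv\cdot v)\,h.
\]
Then $|\alpha(F)|\le1$ and $\frac{d}{ds}\log T=-2\|B\|\alpha(F)$. The measure $F$ is a normalized solution of \eqref{BL}, with
\begin{equation}\label{thermal}
\Lambda=\eps\,(\hat B-\alpha(F)I),\qquad \|\Lambda\|\le2\eps,\qquad \frac{d\eps}{d\tau}=\g\,\alpha(F)\,\eps^2.
\end{equation}

\section{Smoothing properties of the gain operator: Proof of Theorem \ref{T1}}\label{S4}

Following Carleman \cite{Ca}, we measure concentration by
\[
[h]_p=\sup_{w}\int\la v\ra^4\big(1+|v-w|^{-p}\big)\,|h|(dv),\qquad 0\le p<2.
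\]

\begin{lemma}[Smoothing]\label{smooth}
For $\g\le p<2$ and $k\ge0$,
\begin{align}
[Q^+(g,g)]_p&\le C\|g\|_5\big(\|g\|_5+[g]_{p-\g}\big),\label{s1}\\
\|Q^+(h,g)\|_{L^2_4}&\le C\|h\|_4\,[g]_{2-\g},\label{s2}\\
\|Q^+(h,g)\|_{H^1_k}&\le C_k\|h\|_{L^2_{k+4}}\|g\|_{L^2_{k+4}}.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{s1} and \eqref{s2} we may take $g,h\ge0$. The weights pass to $g$ and $h$ because $\la v'\ra\le\la v\ra\la v_*\ra$.

The point $v'$ is uniform on a sphere of diameter $|u|$, so $\E|v'-w|^{-p}\le C|u|^{-p}$. This gives \eqref{s1}.

For \eqref{s2}, Minkowski's inequality and translation invariance reduce the matter to an unweighted bound with $h=\delta_0$. Let $\tilde g=|v|^{\g-1}g$, and let $\mathcal R\tilde g(r,\theta)$ be its Radon transform over the plane $\{v\cdot\theta=r\}$. The parametrization $v'=(v\cdot\theta)\theta$ gives
\[
Q^+(\delta_0,g)(r\theta)=\frac{\mathcal R\tilde g(r,\theta)}{\pi r}.
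\]
By Plancherel's theorem for the Radon transform,
\[
\|Q^+(\delta_0,g)\|_{L^2}^2=\frac1\pi\iint\frac{\tilde g(dx)\,\tilde g(dy)}{|x-y|}.
\]
We conclude with $|y|^{\g-1}|x-y|^{-1}\le|y|^{\g-2}+|x-y|^{\g-2}$.

For \eqref{s3} we use the estimate of Bouchut and Desvillettes \cite{BD}:
\[
\|\nabla Q^+(g,g)\|_{L^2}\le C\|g\|_{L^2_2}^2\qquad\text{for }g\in L^1_1\cap L^2_2.
\]
Polarization gives its bilinear form. Split $h$ and $g$ into pieces $h_i$ and $g_j$ supported where $\la v\ra\asymp2^i$ and $\la v\ra\asymp2^j$. Then $Q^+(h_i,g_j)$ is supported in a ball of radius $C2^{i+j}$. By Poincar\'e's inequality, its $H^1_k$ norm is at most $C2^{(k+3)(i+j)}\|h_i\|_{L^2}\|g_j\|_{L^2}$. Summation yields \eqref{s3}.
\end{proof}

Let $U(\tau,\tau')$ be the evolution operator of $\partial_\tau h=\nabla\cdot(\Lambda vh)-\nu[F]h$, where $F(\tau)$ is a family of probability measures.

\begin{lemma}[Damped transport]\label{damp}
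Suppose that $\|\Lambda\|\le\Lambda_*$ and $\nu[F]\ge\nu_0>0$. For each of the norms $[\cdot]_p$, $L^2_4$ and $H^1_k$ with $k\le7$, the norm of $U(\tau,\tau')$ is at most $Ce^{(C\Lambda_*-\nu_0/2)(\tau-\tau')}$.
\end{lemma}

\begin{proof}
The operator multiplies by $\exp(-\int\nu[F])$, the integral being taken along characteristics, and then pushes forward by the linear flow. The flow and its inverse have norm at most $e^{\Lambda_*(\tau-\tau')}$. This settles the first two norms.

For $H^1_k$, note that $|\nabla\nu[F]|\le|\cdot|^{\g-1}*F$. Hardy's inequality gives $\||v-w|^{\g-1}h\|_{L^2_k}\le C\|h\|_{H^1_k}$ uniformly in $w$. By Minkowski's inequality, differentiating the exponential therefore costs at most a factor $C(\tau-\tau')e^{C\Lambda_*(\tau-\tau')}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{mom} and \eqref{Hol}, all moments of $F$ are bounded for $\tau\ge1$, independently of $F(0)$. The triangle inequality gives $\nu[F]\ge Z/2$. H\"older's inequality, with $m_2=3$ and $m_4\le C$, gives $Z\ge2\nu_0>0$.

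For $\tau\ge1$ define
\[
F^0=F,\qquad F^{j+1}(\tau)=\int_1^\tau U(\tau,\tau')\,Q^+(F^j,F^j)(\tau')\,d\tau'.
\]
Duhamel's formula and induction give $0\le F^j\le F$. The remainders $R^j=F-F^j$ satisfy
\[
R^{j+1}(\tau)=U(\tau,1)F(1)+\int_1^\tau U(\tau,\tau')\,Q^+(F+F^j,R^j)(\tau')\,d\tau'.
\]
Hence
\[
\|R^{j+1}(\tau)\|_0\le e^{-\nu_0(\tau-1)}+C\int_1^\tau e^{-\nu_0(\tau-\tau')}\|R^j(\tau')\|_1\,d\tau'.
\]
Since $\|R^j\|_k^2\le\|R^j\|_0\|F\|_{2k}$, each $R^j$ decays exponentially in every norm $\|\cdot\|_k$.

By \eqref{s1} and Lemma \ref{damp}, $[F^j]_p$ is controlled for $p=\min\{j\g,2-\g\}$. After finitely many steps $p=2-\g$. The next iterate is then controlled in $L^2_4$ by \eqref{s2}, and the one after it in $H^1$ by \eqref{s3}. We take this last iterate as $F_S$. All bounds grow at most exponentially in $\tau$, and they are uniform if $C\Lambda_*\le\nu_0/4$.
\end{proof}

\section{Application to the high-temperature regime}

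\begin{lemma}[Uniform relaxation]\label{relax}
For $k\ge0$ and $\eta>0$ there are $\eps_1,\tau_1>0$ with the following property. Every normalized solution of \eqref{BL} with $\|\Lambda\|\le2\eps_1$ on $[\tau-\tau_1,\tau]$ satisfies $\|F(\tau)-M\|_k\le\eta$.
\end{lemma}

\begin{proof}
Otherwise there are normalized solutions $F_j$ on $[-j,0]$ with $\|\Lambda_j\|\le1/j$ and $\|F_j(0)-M\|_k>\eta$. By Theorem \ref{T1}, the moment bounds and Rellich's theorem, the sequence $F_j(\tau)$ is relatively compact in every norm $\|\cdot\|_l$, for each fixed $\tau$. The equation gives weak equicontinuity in $\tau$. A subsequence therefore converges to a normalized solution $G$ of $\partial_\tau G=Q(G,G)$ on $(-\infty,0]$. It is bounded in $H^1$ and has bounded moments of all orders.

The entropy $H(G)=\int G\log G$ is thus bounded. By the $H$-theorem \cite{MW,Lu}, it is non-increasing, and its dissipation $D(G)$ is integrable on $(-\infty,0]$. Choose $\tau_j\to-\infty$ such that $D(G(\tau_j))\to0$ and $G(\tau_j)$ converges almost everywhere, in $L^2$ and in $\|\cdot\|_2$. By Fatou's lemma the limit has zero dissipation, so it equals $M$. Then
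\[
H(G(0))\le\lim_jH(G(\tau_j))=H(M).
\]
Since $M$ is the unique normalized minimizer of $H$, we get $G(0)=M$, a contradiction.
\end{proof}

\begin{proposition}[Upper bound on the temperature]\label{upper}
Every solution of \eqref{BE} satisfies
\[
T(s)\le C\max\{1,\,T(0)e^{-s/3}\},
\]
where $C$ depends only on $\g$ and on an upper bound for $|K|$.
\end{proposition}

\begin{proof}
Since $\tr B\ge1$, we can choose $\eta$ such that $\|F-M\|_2\le\eta$ implies $2\|B\|\alpha(F)\ge1/3$. Take $\eps_1$ and $\tau_1$ from Lemma \ref{relax}, and $T_1\ge1$ such that $T\ge T_1$ implies $\eps\le\eps_1$.

Consider an interval starting at $s_0$ on which $T\ge T_1$. There $d\tau\ge ds$, so $(\log T)'\le-1/3$ for $s\ge s_0+\tau_1$. Before that time, $(\log T)'\le2\|B\|$. Hence $T(s)\le CT(s_0)e^{-(s-s_0)/3}$. For a maximal interval, either $s_0=0$ or $T(s_0)=T_1$.
\end{proof}

\section{The low-temperature regime: Proof of Theorem \ref{T2}}\label{S6}

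In this section $n=1$ and $R=|v|+|v_*|$. We write
\[
Sv=(I-P)v=(v_1,v_2-Kv_3,0),\qquad \cD\phi=-Pv\cdot\nabla\phi.
\]
Functions of $Sv$ are invariant under the drift. Lemma \ref{rest} in the appendix reduces estimates for a cold gas to two cases: a pair of slow particles, and a particle whose partner is at rest.

\subsection{A lower bound valid for every $K$}

\begin{lemma}\label{lower}
Let $m=\int|Sv|f$, and suppose that $m_1(s_0)\ge a>0$. There is $c(a)>0$ such that
\[
m_1(s)\ge c(a)(1+s-s_0)^{-1/\g}\quad(s\ge s_0),\qquad m(s)\ge c(a)(s-s_0)^{-1/\g}\quad(s\ge s_0+1).
\]
\end{lemma}

\begin{proof}
Let $b=Sv+Sv_*$ and $\beta=\min\{|Sv|,|Sv_*|\}$. Then
\[
\Delta|Sv|\ge\E\big|b+|u|S\sigma\big|-|b|-2\beta\ge-2\beta.
\]
If $\beta\le|u|$, then $|b|\le C|u|$. Since $S\sigma$ is not supported on a line, Jensen's inequality is strict. By homogeneity and compactness, $\E|b+|u|S\sigma|\ge|b|+c|u|$ in this case. In all cases, therefore,
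\begin{equation}\label{p1}
\Delta|Sv|\ge c|u|-C\beta.
\end{equation}
We have $\iint|u|^\g\beta\,ff_*\le2m_1^\g m$. Since $f$ has zero mean, also $\iint|u|^{1+\g}ff_*\ge m_1^{1+\g}$. By Young's inequality,
\[
m'\ge c\,m_1^{1+\g}-Cm^{1+\g}.
\]
In the same way, $\Delta|v|\ge-2\min\{|v|,|v_*|\}$ gives $m_1'\ge-C(m_1+m_1^{1+\g})$.

Thus $m_1\ge c(a)$ on $[s_0,s_0+1]$, and then $m(s_0+1)\ge c(a)$. It remains to integrate $m'\ge-Cm^{1+\g}$ and to use $m\le Cm_1$.
\end{proof}

H\"older's and Jensen's inequalities, applied to $|u|$, give
\begin{equation}\label{Z}
m_1^{2-\g}(6T)^{\g-1}\le Z\le(6T)^{\g/2}.
\end{equation}

\subsection{Strictly above the threshold}

\begin{proof}[Proof of Theorem \ref{T2}, Part 1]
Let $\Phi(r)=r^2/(1+r)$ and $W(r)=r^\g\Phi(r)$. Both functions are convex and increasing, and $r\Phi'\ge\Phi$. For a constant $C_0\ge1$, set
\[
\Gamma(v,v_*)=|u|^\g\Delta\big[\Phi(|Sv|)\big]+C_0\big(\Phi(|v_3|)+\Phi(|v_{*3}|)\big).
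\]

\emph{Step 1: The hypotheses of Lemma \ref{rest} hold for large $C_0$.}
Hypothesis (c) holds because $\Phi$ is Lipschitz. By \eqref{quad},
\[
\Delta|Sv|^2\ge\tfrac{K^2-1}{6}|u|^2-C|u||u_3|.
\]
Since $\Phi(r)=r^2+O(r^3)$, Young's inequality gives $\Gamma\ge\frac{K^2-1}6|u|^{2+\g}-CR^{2+2\g}$ for $R\le1$. This is (a), and it also gives (b) for small $v$. For large $v$, (b) follows from \eqref{p1} and $r-1\le\Phi(r)\le r$.

On a compact set of intermediate speeds, it suffices to prove that $\Gamma(v,0)>0$ when $v_3=0$, and then to increase $C_0$. Write $v=re$ with $|e|=1$ and $e_3=0$, and let $\varrho=|e+S\sigma|/2$. We must show that
\[
2\,\E\Phi(r\varrho)>\Phi(r).
\]
The left side is a convex function of $K$. It is even in $K$, by the reflection $\sigma_3\mapsto-\sigma_3$. So it is enough to consider $K=1$.

In that case $S^TS$ has eigenvalues $0,1,2$, whence $\E|S\sigma|^2=1$ and $\E|S\sigma|^4=19/15$. Therefore
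\[
2\,\E\varrho^2=1,\qquad 2\,\E\varrho^4=\tfrac18\Big(3+\tfrac{19}{15}+\tfrac43|S^Te|^2\Big)\le\tfrac{13}{15}.
\]
By the Cauchy--Schwarz inequality, $2\E\varrho^3<1$. Jensen's inequality for the probability measure with density $2\varrho^2$ now yields
\[
2\,\E\frac{r^2\varrho^2}{1+r\varrho}\ge\frac{r^2}{1+2r\,\E\varrho^3}>\frac{r^2}{1+r}.
\]

\emph{Step 2: An increasing functional.}
A dilation of the velocities replaces $Q$ by $\kappa Q$ in \eqref{BE}, where $\kappa>0$ is at our disposal. We work in these units and set
\[
I_S=\int\Phi(|Sv|)f,\qquad J=\int\Phi(|v_3|)f,\qquad \Sigma=\int W(|v|)f.
\]
By Lemma \ref{rest} there is $\delta_*>0$ such that, whenever $m_1\le\delta_*$,
\[
I_S'\ge\kappa(2c_2\Sigma-C_0J),\qquad J'\le-J+C_2\kappa\Sigma.
\]
The second inequality uses $r\Phi'\ge\Phi$. The constants do not depend on $\kappa$.

Let $b_2=C_2/c_2$, and fix $\kappa$ with $b_2C_0\kappa\le1$. Define $Y=I_S-C_0\kappa J$ and $V=J-b_2Y$. Then
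\[
Y'\ge c_2\kappa\Sigma,\qquad V\le2J,\qquad V'\le-J\le-V/2.
\]
Consider an interval $[s_0,s_1]$ on which $m_1\le\delta_*$, and suppose that $m_1(s_0)\ge a$. There $J\le b_2Y+Ce^{-(s-s_0)/2}$. By Jensen's inequality,
\[
\Phi(m)\le I_S=Y+C_0\kappa J\le(1+b_2C_0\kappa)Y+Ce^{-(s-s_0)/2}.
\]
By Lemma \ref{lower}, $\Phi(m)$ decays at most polynomially. Hence $Y\ge c(a)>0$ after a time depending only on $a$, and this bound persists because $Y$ increases.

Since $Y\le Cm_1$ and $\Sigma\ge W(m_1)$, it follows that $Y'\ge c'(a)>0$. But $Y\le C\delta_*$. The length of the interval is therefore at most a constant $L(a)$.

\emph{Step 3: Conclusion.}
If $m_1(0)\ge a$, then $m_1\ge\delta_*$ at some time in $[0,L(a)]$. Every later time is preceded, within $L(\delta_*)$, by a time at which $m_1\ge\delta_*$. By Lemma \ref{lower},
\[
m_1(s)\ge a'(a)>0\quad(s\ge0),\qquad m_1(s)\ge a_0\quad(s\ge L(a)),
\]
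where $a_0>0$ does not depend on the solution. Together with Proposition \ref{upper} and \eqref{Z}, this gives the bounds on $T$ and $Z$. Lemma \ref{fixed}, with $j=1$, gives a stationary solution.

By Theorem \ref{T1}, the singular part of a stationary solution has mass at most $Ce^{-c\tau}$ for every $\tau\ge1$. It therefore vanishes. Finally, a Maxwellian annihilates the collision term but not the drift term, so it is not stationary.
\end{proof}

\subsection{Strictly below the threshold}
Let $|K|<1$ and $r=|v|$. The generator for a partner at rest is
\[
\cG\phi(v)=\cD\phi(v)+r^\g\Delta\phi(v,0).
\]
The energy has no definite sign under $\cG$, because of a term proportional to $v_2v_3$. The next lemma removes that term exactly, at every speed.

\begin{lemma}[Corrected energy]\label{corr}
There is $\zeta\in C^1(0,\infty)$, with $0\le\zeta\le2.16\min\{1,r^\g\}$ and $|r\zeta'|\le2\zeta$, such that
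\[
\phi_0=|v|^2-K\big(2-\zeta(r)\big)v_2v_3\qquad\text{satisfies}\qquad \cG\phi_0\le-\tfrac14(1-K^2)\,v_3^2.
\]
\end{lemma}

\begin{proof}
Define
\[
\zeta^\sharp(r)=\int_0^1\zeta(r\sqrt x)\,x(3x-1)\,dx.
\]
Since $v_2v_3$ is harmonic of degree two, averaging over the azimuth gives
\[
\Delta[\zeta v_2v_3](v,0)=(\zeta^\sharp-\zeta)\,v_2v_3.
\]
Write $\dot\zeta=r\zeta'$ and $\Theta=Kv_2(Kv_2+v_3)/r^2$. A direct computation using \eqref{quad} gives
\begin{equation}\label{Gphi}
\cG\phi_0=Kv_2v_3\big[r^\g(1+\zeta^\sharp-\zeta)-\zeta\big]-v_3^2\big[2(1-K^2)+K^2\zeta+\Theta\dot\zeta\big].
\end{equation}
The first bracket vanishes if
\[
\zeta=\omega(1+\zeta^\sharp),\qquad \omega=\frac{r^\g}{1+r^\g}.
\]
The kernel $x(3x-1)$ has total variation $29/54$, and its negative part has mass $1/54$. Iteration from $0$ therefore converges to a solution with
\[
0.96\le1+\zeta^\sharp\le\tfrac{54}{25}=2.16.
\]
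The operation $\sharp$ commutes with $r\partial_r$. The derivatives of the iterates thus converge as well, and
\[
\dot\zeta=\g(1-\omega)\zeta+\omega\dot\zeta^\sharp.
\]
Since $(1-\omega)\zeta\le2.16/4$, we get $|\dot\zeta|\le1.17$ and $|\dot\zeta^\sharp|\le0.63$. With $\omega\le\zeta/0.96$, this yields
\[
-\tfrac23\zeta\le\dot\zeta\le\tfrac53\zeta.
\]
For $|K|\le1$ we have $\frac{1-\sqrt2}{2}\le\Theta\le\frac{1+\sqrt2}{2}$, so $\Theta\dot\zeta\ge-0.81\zeta$. The second bracket in \eqref{Gphi} is therefore at least
\[
(1-K^2)(2-0.81\zeta)+0.19K^2\zeta\ge\tfrac14(1-K^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, Part 2]
\emph{Step 1: A strict Lyapunov function.}
We have $\cG|v|^4\le6r^3|v_3|-\frac13r^{4+\g}$. For $r^\g\ge36$ the first term is at most half of the second. For $r^\g\le36$ we use Young's inequality. This and \eqref{quad} give
\[
\cG|v|^4\le Cv_3^2-\tfrac16r^{4+\g},\qquad \cG(-v_3^2)\le3v_3^2+r^{4+\g}-\tfrac16r^{2+\g}.
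\]
Set
\[
\phi=\phi_0+\delta|v|^4-\eta v_3^2,\qquad W(r)=r^{2+\g}+r^{4+\g}.
\]
Choose first $\delta>0$ and then $\eta>0$ small. Since $\phi_0\ge(1-|K|)r^2$, Lemma \ref{corr} gives
\[
\phi\asymp r^2+r^4,\qquad \cG\phi\le-cW(r).
\]

We apply Lemma \ref{rest} to
\[
\Gamma=-\cD\phi(v)-\cD\phi(v_*)-|u|^\g\Delta\phi.
\]
Hypothesis (b) has just been proved, and (c) follows from $|\nabla\phi|\le C(r+r^3)$.

For (a), write $\phi=q+\chi$ with $q=|v|^2-2Kv_2v_3-\eta v_3^2$. Then
\[
\cD q=-2(1-K^2-\eta)v_3^2,\qquad \Delta q=-\tfrac\eta6|u|^2+Ku_2u_3+\tfrac\eta2u_3^2.
\]
For $r\le1$ we have $|\chi|\le Cr^{2+\g}$ and $|\cD\chi|\le Cr^{1+\g}|v_3|$. By Young's inequality, $\Gamma\ge\frac\eta6|u|^{2+\g}-CR^{2+2\g}$ for $R\le1$. This is (a).

\emph{Step 2: Cold data.}
Let $\mathcal E=\int\phi f\asymp m_2+m_4$. When $\mathcal E$ is small, so is $m_1$. Lemma \ref{rest} and Jensen's inequality then give
\[
\mathcal E'=-\tfrac12\iint\Gamma\,ff_*\le-c\int W(|v|)f\le-c\,\mathcal E^{1+\g/2}.
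\]
If $T(s_0)\le1$, then \eqref{mom} and \eqref{Hol} give $\mathcal E(s_0+1)\le CT(s_0)$. For $T(s_0)\le T_c$ with $T_c$ small, we conclude that $T(s)=O(s^{-2/\g})$. The matching lower bound follows from Lemma \ref{lower}, and \eqref{Z} gives $Z\asymp1/s$. All constants, including $T_c$, can be chosen uniformly for $|K|\le1/2$.

\emph{Step 3: Small $K$.}
Let $|K|\le1/2$, and suppose that $T>T_c$ at all times. By Proposition \ref{upper} and \eqref{mom}, eventually $m_4\le C$, with $C$ independent of $K$ and of the solution. For $X=\int v_3^2f$, formula \eqref{quad} and the Cauchy--Schwarz inequality give
\[
X'=-2X+\iint|u|^\g\big(\tfrac1{12}|u|^2-\tfrac14u_3^2\big)ff_*\ge c-C\sqrt X.
\]
Hence eventually $X\ge c'>0$, uniformly in $K$. Then
\[
3T'\le-2X+3|K|T\le-c'
\]
if $|K|$ is small. This is impossible for all large times.
\end{proof}

\section{Strong shear: Proof of Theorem \ref{T3}}\label{S7}

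\subsection{A decomposition near equilibrium}
The linearized operator is
\[
\cL h=2Q(M,h)=\cK h-\nu[M]h,\qquad \cK h=2Q^+(M,h)-\nu[h]M.
\]
On $\cH=L^2(M^{-1}dv)$ it is self-adjoint and non-positive. Its kernel is spanned by $M$, $v_iM$ and $|v|^2M$, and it has a spectral gap \cite{Gr}. Let $\Pi$ be the orthogonal projection on the kernel, extended to measures with finite second moment. The viscosity is
\begin{equation}\label{mu}
\mu=-\big\la\cL^{-1}(v_1v_2M),\,v_1v_2M\big\ra_{\cH}>0.
\end{equation}

We have $|\nu[h]|+|\nabla\nu[h]|\le C\la v\ra\|h\|_{L^2_4}$. Together with \eqref{s3}, this shows that $\cK$ maps $\cH$ boundedly into $H^1_7$, and $H^1_7\subset W^{1,1}_5$. Duhamel's formula, Lemma \ref{damp} and the spectral gap give a $\lambda_1>0$ such that
\begin{equation}\label{semi}
\|e^{\tau\cL}(I-\Pi)\chi\|_{W^{1,1}_5}\le C_\chi e^{-\lambda_1\tau}\qquad\text{for }\chi\in\cH\cap H^1_7.
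\end{equation}

Write $D_Fh=\nabla\cdot((\hat B-\alpha(F)I)vh)$. As in \cite{JNV2,Ke}, the first corrector is
\[
\psi=-\cL^{-1}D_MM=\cL^{-1}\big[(\hat Bv\cdot v-\alpha(M)|v|^2)M\big],\qquad \Pi\psi=0.
\]
By \eqref{semi}, $\psi$ is bounded in $W^{1,1}_5$ uniformly in $K$. As $|K|\to\infty$, the matrix $\hat B$ tends to $\pm e_i\otimes e_j$ with $i\ne j$. By rotational invariance,
\begin{equation}\label{alpha}
\alpha(\psi)\to-\mu/3.
\end{equation}

\begin{proposition}\label{near}
There are $\eta_0,\lambda,C>0$, depending only on $\g$, such that the following holds for $\eta\le\eta_0$. Let $(G,\eps_G)$ be either $(M,0)$ or a stationary solution of \eqref{BE} in thermal variables, with
\[
\|G-M\|_{W^{1,1}_5}\le\eta,\qquad \eps_G\le\eta.
\]
Let $(F,\eps)$ be a solution in thermal variables with $\|F-M\|_5\le\eta$ and $\eps\le\eta$ on an interval starting at $\tau_0$. Put
\[
d=\eps-\eps_G,\qquad h=F-G-d\,\psi.
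\]
Then there is a function $\cN\ge0$ on this interval such that
\[
\|h\|_4\le C\cN,\qquad \cN(\tau_0)\le C,\qquad \cN'\le-\lambda\cN+C\eta|d|.
\]
\end{proposition}

\begin{proof}
We use a finite-rank version of the splitting method of \cite{Mo,GMM}.

\emph{Step 1: The equation for $h$.}
We have $\Pi h=0$. By \eqref{thermal}, $\partial_\tau h=\cL h+\eps D_Fh+\cS$, where
\begin{align*}
\cS={}&Q(F+G-2M,F-G)+\eps d\,D_F\psi+d\,(D_GG-D_MM)\\
&-\eps\,\alpha(F-G)\,\nabla\cdot(vG)-\g\eps^2\alpha(F)\psi.
\end{align*}
In the last term, either $\eps=d$, or $\alpha(G)=0$ and so $\alpha(F)=\alpha(F-G)$. In both cases
\[
\|\cS\|_4\le C\eta\big(\|h\|_{4+\g}+|d|\big).
\]

\emph{Step 2: Approximation of $\cK$.}
By \eqref{s2}, $k_w=\cK\delta_w$ is a function. It depends continuously on $w$ in the norm $\|\cdot\|_4$, because $Q^+(\delta_w,M)$ is the translate by $w$ of $Q^+(\delta_0,M(\cdot+w))$. By \eqref{Pov} with $k=4$,
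\[
\|k_w\|_4\le\tfrac34\nu[M](w)\la w\ra^4
\]
for $w$ outside a large ball.

Partition that ball into finitely many small cells $E_j$. Choose $\chi_j\in C_c^\infty$ such that $\|k_w-\chi_j\|_4$ obeys the same bound for $w\in E_j$. Then $\cA h=\sum_jh(E_j)\chi_j$ satisfies
\[
\|(\cK-\cA)h\|_4\le\tfrac34\|\nu[M]h\|_4.
\]

\emph{Step 3: Smooth and rough parts.}
Define $h=h_S+h_R$ through the linear Volterra equation
\[
h_S(\tau)=\int_{\tau_0}^\tau e^{(\tau-\tau')\cL}\cA h_R(\tau')\,d\tau'.
\]
Let
\[
X=\|h_R\|_4,\qquad Y=\int_{\tau_0}^\tau e^{-\lambda_1(\tau-\tau')}X(\tau')\,d\tau'.
\]
Since $\Pi h_S=-\Pi h_R$, estimate \eqref{semi} gives $\|h_S\|_{W^{1,1}_5}\le C(X+Y)$. The rough part solves
\[
\partial_\tau h_R=\eps D_Fh_R-\nu[M]h_R+(\cK-\cA)h_R+\eps D_Fh_S+\cS.
\]
Thus the only derivative among the source terms falls on the smooth part.

We have $\nu[M]\ge\nu_1\la v\ra^\g$ for some $\nu_1>0$. For small $\eta$, inequality \eqref{Kato} therefore gives
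\[
X'\le-\tfrac{\nu_1}{8}X+C\eta(Y+|d|),\qquad Y'=X-\lambda_1Y.
\]
We take $\cN=X+\frac{\nu_1}{16}Y$.
\end{proof}

\subsection{Existence and stability of the profile}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\xi=1/\eps$ and $\xi_*=\mu\|B\|/\tr B$, so that $\alpha(M)=\mu/(3\xi_*)$. Note that $\|B\|\sim|K|$, while $\tr B$ does not depend on $K$.

\emph{Step 1: Hot data stay hot.}
Fix a small $\eta$. Take $\eps_1\le\min\{\eta,\lambda/2\}$ and $\tau_1$ from Lemma \ref{relax} with $k=5$. As long as $\eps\le\eps_1$, Proposition \ref{near} applies with $(M,0)$ and $\tau_0=\tau_1$. Since $|(\log\eps)'|\le\lambda/2$, it gives
\[
\|F-M-\eps\psi\|_4\le Ce^{-\lambda(\tau-\tau_1)}+C\eta\eps,\qquad\tau\ge\tau_1.
\]
Insert this into $\xi'=-\g\alpha(F)$ and use \eqref{alpha}. For small $\eta$ and large $|K|$ we obtain
\begin{equation}\label{xi}
\xi'=\frac{\g\mu}{3}\Big(\frac{1+\theta(\tau)}{\xi}-\frac1{\xi_*}\Big)+e(\tau),\qquad |\theta|\le\tfrac15,\qquad \int|e|\,d\tau\le C_e.
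\end{equation}
Here $e$ also absorbs the interval $[0,\tau_1]$, and $C_e$ does not depend on $K$.

Let $\xi_1=2/\eps_1+C_e$. Assume that $\xi(0)\ge\xi_1$, and that $|K|$ is so large that $\xi_*\ge10\xi_1$. The main term in \eqref{xi} is at least $c/\xi_*$ for $\xi\le\frac34\xi_*$, and at most $-c/\xi_*$ for $\xi\ge\frac54\xi_*$. Hence
\[
\xi(\tau)\ge\min\big\{\tfrac34\xi_*,\ \xi_1+c\tau/\xi_*\big\}-C_e\ge2/\eps_1.
\]
By continuity, the condition $\eps\le\eps_1$ never fails. Moreover $\xi\ge\xi_*/2$ after a time independent of the datum, and eventually $\xi\le2\xi_*$. Since $d\tau\ge ds$, Lemma \ref{fixed} with $j=2$ gives a stationary solution $f_K$ with $\xi\in[\xi_*/2,2\xi_*]$.

\emph{Step 2: Regularity of $f_K$.}
Let $(G,\eps_G)$ be $f_K$ in thermal variables, and let $|K|\to\infty$. Then $\eps_G\to0$. By Lemma \ref{relax}, $\|G-M\|_k\to0$ for every $k$. By Theorem \ref{T1}, $G$ is bounded in $H^1\subset L^6$. Interpolation gives $G-M\to0$ in $L^2_{11}$.

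Subtracting the equations for $G$ and $M$, we find
\[
G-M=\int_0^\infty U(\tau,0)\big[Q^+(G+M,G-M)-\nu[G-M]M+\eps_GD_GM\big]\,d\tau,
\]
where $U$ is built from $G$. By \eqref{s3} and Lemma \ref{damp}, $G\to M$ in $H^1_7$, and hence in $W^{1,1}_5$.

Apply Proposition \ref{near} to the constant solution $G$ and the pair $(M,0)$, with $\eta\to0$. It gives $\|G-M-\eps_G\psi\|_4=o(\eps_G)$. Since $\alpha(G)=0$, we get $\eps_G\xi_*\to1$. This is the stated asymptotics of $T(f_K)$.

\emph{Step 3: Convergence.}
Let $\xi(0)\ge\xi_1$. Eventually $\xi\in[\xi_*/2,2\xi_*]$. By Lemma \ref{relax} and Step 2, Proposition \ref{near} then applies with $(G,\eps_G)$, and $\eta$ is as small as we wish if $|K|$ is large.

Since $\alpha(G)=0$, we have $d'=\g\eps^2(\alpha(\psi)d+\alpha(h))$. By \eqref{alpha},
\[
|d|'\le\xi_*^{-2}\big(-c|d|+C_3\cN\big),\qquad \cN'\le-\lambda\cN+C\eta|d|.
\]
For small $\eta$, the function $\mathcal E=|d|+2C_3\lambda^{-1}\xi_*^{-2}\cN$ therefore satisfies $\mathcal E'\le-c\,\xi_*^{-2}\mathcal E$.

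Now $d\tau=\|B\|\xi\,ds\ge c\,\xi_*^2\,ds$. Hence $\|F-G\|_4+|d|=O(e^{-cs})$, with $c$ independent of $K$. Because $G\in W^{1,1}_5$, undoing the dilation gives the same bound for $\|f-f_K\|_4$. We may take $C_1=2\xi_1$.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lemma}[Reduction to a partner at rest]\label{rest}
Let $W$ be convex and strictly increasing, with $W(0)=0$ and $W(2r)\le CW(r)$. Let $\Gamma(v,v_*)$ be continuous and symmetric, and put $R=|v|+|v_*|$. Assume that, for some $c>0$:

\noindent(a) $\Gamma\ge cW(|u|)-o(W(R))$ as $R\to0$;

\noindent(b) $\Gamma(v,0)\ge cW(|v|)$ for all $v$;

\noindent(c) $|\Gamma|\le CW(R)$ for $R\ge1$, and $\Gamma(v,v_*)-\Gamma(v,0)=o(W(|v|))$ as $|v|\to\infty$, uniformly for $|v_*|\le1$.

\noindent Then there is $\delta_*>0$ such that
\[
\iint\Gamma\,ff_*\ge\frac c2\int W(|v|)f
\]
for every $f\in\cP$ with $m_1\le\delta_*$ and $\int W(|v|)f<\infty$.
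\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By (a), there is $r_1>0$ such that
\[
\Gamma\ge cW(|u|)-\varepsilon W(R)
\]
for $R\le r_1$. By (b), (c) and continuity, there is $r_2>0$ such that the same inequality holds when $R\ge r_1$ and $\min\{|v|,|v_*|\}\le r_2$. On the remaining set, both speeds exceed $r_2$ and $|\Gamma|+cW(|u|)\le C_\varepsilon W(R)$.

We have $W(R)\le C(W(|v|)+W(|v_*|))$ and $f(\{|v|>r_2\})\le m_1/r_2$. Since $f$ has zero mean, Jensen's inequality gives $\iint W(|u|)ff_*\ge\int W(|v|)f$. Therefore
\[
\iint\Gamma\,ff_*\ge\big(c-C\varepsilon-CC_\varepsilon m_1/r_2\big)\int W(|v|)f.
\]
Choose $\varepsilon$ first, and then $\delta_*$.
\end{proof}

\begin{lemma}[Existence of a stationary solution]\label{fixed}
Let $j\in\{1,2\}$, $0<a_2\le a_1<a_0$ and $s_0\ge0$. Suppose that every solution of \eqref{BE} with $m_j(0)>a_1$ satisfies $m_j\ge a_2$ at all times, and $m_j\ge a_0$ for $s\ge s_0$. Then there is a stationary solution in $\cP$ with $m_j\ge a_0$.
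\end{lemma}

\begin{proof}
We use Horn's theorem \cite[Theorem 6]{Ho}. Let $S_0\subset S_1\subset S_2$ be non-empty convex subsets of a Banach space, with $S_0$ and $S_2$ compact and $S_1$ relatively open in $S_2$. Let $\Psi$ be a continuous map from $S_2$ into that space. If $\Psi^i(S_1)\subset S_2$ for all $i$, and $\Psi^i(S_1)\subset S_0$ for all large $i$, then $\Psi$ has a fixed point in $S_0$.

By Proposition \ref{upper}, we can choose $b_0$ large so that $m_2(0)<2b_0$ implies $m_2\le Cb_0$ at all times, and $m_2\le b_0$ after a fixed time. By \eqref{mom}, such solutions satisfy $m_4\le\max\{m_4(0),b_1\}$ for a large constant $b_1$. Set
\begin{gather*}
S_2=\{f\in\cP:\ m_j\ge a_2,\ m_4\le b_1\},\\
S_1=S_2\cap\{m_j>a_1,\ m_2<2b_0\},\qquad S_0=S_2\cap\{m_j\ge a_0,\ m_2\le b_0\}.
\end{gather*}
We use the bounded-Lipschitz norm, for which $S_2$ is compact and $m_1,m_2$ are continuous on $S_2$.

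Horn's theorem gives a fixed point in $S_0$ of the time-$2^{-l}$ solution map, for every $l$. A limit point of these fixed points is invariant at all dyadic times. It is therefore stationary.
\end{proof}

\section{Toolbox from the Cauchy theory}

Suppose that $\partial_\tau h=\nabla\cdot(\Lambda vh)-\nu h+\cS$ with $\nu\ge0$. Duhamel's formula along the characteristics gives, in integrated form,
\begin{equation}\label{Kato}
\tfrac{d}{d\tau}\|h\|_k\le k\|\Lambda\|\,\|h\|_k-\|\nu h\|_k+\|\cS\|_k.
\end{equation}
We also use H\"older's inequality
\begin{equation}\label{Hol}
m_{k+\g}\ge m_k^{1+\g/(k-2)}\,m_2^{-\g/(k-2)},\qquad k>2.
\end{equation}

\begin{proposition}\label{Cauchy}
For each datum in $\cP$, equation \eqref{BL} has a unique weak solution with locally bounded $m_4$. It stays in $\cP$, satisfies Duhamel's formula and $|T'|\le2\|\Lambda\|T$, and has finite moments of all orders at positive times. For $k\ge4$,
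\begin{equation}\label{mom}
m_k'\le\big(k\|\Lambda\|+C_kT^{\g/2}\big)m_k-c_km_{k+\g}.
\end{equation}
The solution map is weakly continuous on sets where $m_4$ is bounded.
\end{proposition}

\begin{proof}
This is the standard theory of measure solutions \cite{LM1}, with one additional linear term. We recall the steps. By \eqref{Pov},
\[
\Delta|v|^k\le-c_k(|v|^k+|v_*|^k)+C_k\big(|v|^{k-2}|v_*|^2+|v|^2|v_*|^{k-2}\big).
\]
After multiplication by $|u|^\g$ and integration, the positive part is at most $C_km_\g m_k$, by log-convexity of the moments. The drift contributes at most $k\|\Lambda\|m_k$. Together with $\nu[f]\ge|v|^\g-m_\g$, this gives \eqref{mom} whenever all moments are finite.

For the kernel $\min\{|u|,N\}^\g$, Picard iteration in Duhamel's formula gives a solution. The positive part of the estimate above propagates every initially finite moment, uniformly in $N$. A weak limit solves \eqref{BL}.

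For two solutions, \eqref{Kato} and conservation of energy in collisions give
\[
\tfrac{d}{d\tau}\|F-\tilde F\|_2\le C\big(\|\Lambda\|+\|F+\tilde F\|_4\big)\|F-\tilde F\|_2.
\]
This proves uniqueness. Uniqueness and compactness give weak continuity. Finally, \eqref{mom} and \eqref{Hol} bound $m_k$ at positive times in terms of $T$ and $\Lambda$ alone. Approximation by compactly supported data then gives finiteness of all moments.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} F. Abrahamsson. Strong $L^1$ convergence to equilibrium without entropy conditions for the Boltzmann equation. \emph{Comm. Partial Differential Equations} 24 (1999).

\bibitem{AC} R. Alonso and M. \v{C}oli\'c. Regularity theory for the space homogeneous polyatomic Boltzmann flow. arXiv preprint, October 2025.

\bibitem{BNV} A. Bobylev, A. Nota and J. J. L. Vel\'azquez. Self-similar asymptotics for a modified Maxwell--Boltzmann equation in systems subject to deformations. \emph{Comm. Math. Phys.} 380 (2020).

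\bibitem{BD} F. Bouchut and L. Desvillettes. A proof of the smoothing properties of the positive part of Boltzmann's kernel. \emph{Rev. Mat. Iberoamericana} 14 (1998).

\bibitem{Ca} T. Carleman. \emph{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}. Almqvist \& Wiksell, 1957.

\bibitem{Ce} C. Cercignani. Existence of homoenergetic affine flows for the Boltzmann equation. \emph{Arch. Ration. Mech. Anal.} 105 (1989).

\bibitem{DL1} R. Duan and S. Liu. The Boltzmann equation for uniform shear flow. \emph{Arch. Ration. Mech. Anal.} 242 (2021).

\bibitem{DL2} R. Duan and S. Liu. Uniform shear flow via the Boltzmann equation with hard potentials. arXiv:2210.12340.

\bibitem{Gr} H. Grad. Asymptotic theory of the Boltzmann equation, II. In \emph{Rarefied Gas Dynamics}, Vol. I. Academic Press, 1963.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot. Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.} 153 (2017).

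\bibitem{Ho} W. A. Horn. Some fixed point theorems for compact maps and flows in Banach spaces. \emph{Trans. Amer. Math. Soc.} 149 (1970).

\bibitem{JNV1} R. D. James, A. Nota and J. J. L. Vel\'azquez. Self-similar profiles for homoenergetic solutions of the Boltzmann equation: particle velocity distribution and entropy. \emph{Arch. Ration. Mech. Anal.} 231 (2019).

\bibitem{JNV2} R. D. James, A. Nota and J. J. L. Vel\'azquez. Long-time asymptotics for homoenergetic solutions of the Boltzmann equation: collision-dominated case. \emph{J. Nonlinear Sci.} 29 (2019).

\bibitem{JNV3} R. D. James, A. Nota and J. J. L. Vel\'azquez. Long time asymptotics for homoenergetic solutions of the Boltzmann equation. Hyperbolic-dominated case. \emph{Nonlinearity} 33 (2020).

\bibitem{Ke} B. Kepka. Longtime behavior for homoenergetic solutions in the collision dominated regime for hard potentials. arXiv:2202.09074.

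\bibitem{LPZ} S. Liu, H. Peng and J. Zou. Boltzmann equations with dilatation and shear: global well-posedness and stability. arXiv:2611.07340.

\bibitem{Lu} X. Lu. Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation. \emph{J. Stat. Phys.} 96 (1999).

\bibitem{LM1} X. Lu and C. Mouhot. On measure solutions of the Boltzmann equation, part I: moment production and stability estimates. \emph{J. Differential Equations} 252 (2012).

\bibitem{LM2} X. Lu and C. Mouhot. On measure solutions of the Boltzmann equation, part II: rate of convergence to the equilibrium. \emph{J. Differential Equations} 258 (2015).

\bibitem{MM} S. Mischler and C. Mouhot. Cooling process for inelastic Boltzmann equations for hard spheres, part II. \emph{J. Stat. Phys.} 124 (2006).

\bibitem{MW} S. Mischler and B. Wennberg. On the spatially homogeneous Boltzmann equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).

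\bibitem{Mo} C. Mouhot. Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials. \emph{Comm. Math. Phys.} 261 (2006).

\bibitem{MV} C. Mouhot and C. Villani. Regularity theory for the spatially homogeneous Boltzmann equation with cut-off. \emph{Arch. Ration. Mech. Anal.} 173 (2004).

\bibitem{NV} A. Nota and J. J. L. Vel\'azquez. Non Maxwellian long-time asymptotics for homoenergetic Boltzmann flows under strong shear. arXiv:2605.27695.

\bibitem{TK} H.-K. Tsao and D. L. Koch. Simple shear flows of dilute gas--solid suspensions. \emph{J. Fluid Mech.} 296 (1995).

\end{thebibliography}

\end{document}
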